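\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Smallest singular value of random matrices\\ with null entries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the estimates of Litvak and Rivasplata for the smallest singular value of tall, almost square and square random matrices whose independent entries may vanish. One Fourier inequality and one union bound serve all three cases. For square matrices we obtain the stated estimate for every moment order $r>2$, and in fact with an exponentially small error term. The Littlewood--Offord part of the argument reduces to a triangle inequality inside a small cube.
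\end{abstract}

\noindent{\small {\bf AMS Classification:} 60B20, 15B52, 46B06.}

\noindent{\small {\bf Keywords:} Random matrices, sparse matrices, smallest singular value, characteristic functions, small ball probabilities.}

\section{Introduction and main results}

Let $\Gamma=(\xi_{ji})$ be an $N\times n$ matrix, $N\ge n$, with independent, real, centered random entries. We are concerned with lower bounds for its smallest singular value $s_n(\Gamma)=\min_{|x|=1}|\Gamma x|$ when some entries are zero or have small variance.

For variances bounded away from zero, such bounds were proved by Litvak, Pajor, Rudelson and Tomczak-Jaegermann \cite{LPRT} and by Rudelson and Vershynin \cite{RV1,RV2}. Litvak and Rivasplata \cite{LR} allowed null entries. Their model has parameters $r>2$, $\mu\ge1$, $a_1,a_2>0$, $a_3\in(0,\mu)$, $a_4\in(0,1]$, and is given by the following conditions.
\begin{enumerate}
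\item[(i)] Moments: $\EE|\xi_{ji}|^r\le\mu^r$ for all $j,i$.
\item[(ii)] Norm: $\PP(\|\Gamma\|>a_1\sqrt N)\le e^{-a_2N}$.
\item[(iii)] Columns: $\sum_{j=1}^N\EE\xi_{ji}^2\ge a_3^2N$ for all $i$.
\item[(iv)] Rows: each set $I_j=\{i:\EE\xi_{ji}^2\ge1\}$ has at least $a_4n$ elements.
\end{enumerate}

Two later works are closest to this setting. Cook \cite{Co} treated much more general patterns of zeros in square matrices, with error term $n^{-1/2}$, when the entries are shifted multiples of identically distributed variables. Livshyts, Tikhomirov and Vershynin \cite{LTV} obtained an exponential error term without identical distribution and without (ii); see \cite{DF,Fe} for rectangular matrices. Their theorem requires every entry to be anti-concentrated, which excludes null entries.

We prove all three main theorems of \cite{LR}. The first concerns ``tall'' matrices.

\begin{theorem}\label{tall}
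Let $N=(1+\delta)n$ and assume (i)--(iii). There are $c_1,c_2,\delta_0>0$, depending only on $r,\mu,a_1,a_2,a_3$, such that for $\delta\ge\delta_0$
$$
\PP\bigl(s_n(\Gamma)\le c_1\sqrt N\bigr)\le e^{-c_2N}.
$$
\end{theorem}

The second concerns ``almost square'' matrices.

\begin{theorem}\label{almost}
There are $\gamma=\gamma(r,\mu,a_1,a_3)\in(0,1)$ and $C,c_2,\tilde c_1>0$, depending only on $r,\mu,a_1,a_2,a_3$, with the following property. If $N=(1+\delta)n$, conditions (i)--(iv) hold, $a_4>1-\gamma$ and $\delta\ge\tilde c_1/\ln(2+n)$, then
$$
\PP\bigl(s_n(\Gamma)\le C^{-1-1/\delta}\sqrt N\bigr)\le e^{-c_2N}.
$$
\end{theorem}

\noindent{\bf Remark.} This is \cite[Theorem 1.2]{LR} with $\tilde c_2=1$ and $c_1=C^{-1-1/\delta}$. The dependence of $c_1$ on $\delta$ is recorded in the remark after that theorem, and has the same form in its proof. It cannot be removed: for standard Gaussian entries, $s_n(\Gamma)/\sqrt N\to1-(1+\delta)^{-1/2}$ \cite{Si}.

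\medskip
The third concerns square matrices.

\begin{theorem}\label{square}
Let $N=n$ and assume (i)--(iv) with $a_4>1-\gamma$, where $\gamma$ is as in Theorem~\ref{almost}. There are $C,c>0$, depending only on $r,\mu,a_1,a_2,a_3$, such that for all $\varepsilon\ge0$
$$
\PP\bigl(s_n(\Gamma)\le\varepsilon n^{-1/2}\bigr)\le C\bigl(\varepsilon+e^{-cn}\bigr).
$$
\end{theorem}

\noindent{\bf Remark.} After a change of $C$, this gives the bound $C(\varepsilon+n^{1-r/2})$ of \cite[Theorem 1.3]{LR} for every $r>2$. The proof in the arXiv version of \cite{LR} replaces $r$ by $\min\{r,3\}$ and ends with $C(\varepsilon n^{(3-r)/2}+n^{1-r/2})$, which is the stated bound only for $r=3$. Our last section is needed only for $r>3$ and for the exponential term.

\medskip
Let us say what is simplified. The proofs in \cite{LR} use the Berry--Esseen theorem, the symmetrization, Khinchine and Paley--Zygmund inequalities, a selection of good rows, and two tensorization computations. Lemmas~\ref{metric} and~\ref{fourier}, which need only calculus, replace all of these. To get below $n^{-1/2}$ for entries with different laws, \cite{LTV} uses random rounding to lattice nets, a stability lemma for a randomized least common denominator, and double counting. Here Lemma~\ref{cube} bounds the volume of the structured vectors directly. An ordinary net can then be chosen among these vectors, and none of the three steps is needed. (Rounding also serves in \cite{LTV} to dispense with (ii), which for us is a hypothesis.)

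The outline of the argument is inherited. Nets, Laplace transforms and the splitting of the sphere come from \cite{LPRT}. The passage to normal vectors in Section~\ref{s:square} and the dyadic decomposition in Section~\ref{s:last} come from \cite{RV1}. Lemma~\ref{fourier} is a variant of Esseen's inequality \cite{Es}. The functions $d_j$ below are variants of norms used by Tao and Vu \cite{TV}, in the tradition of Hal\'asz \cite{Ha}. The idea of showing that structured vectors form a superexponentially small proportion is from \cite{Ti,LTV}, and the first point chosen on a ray in Section~\ref{s:last} plays the role of the least common denominator of \cite{RV1,LTV}. Finally, subtracting two points of a level set, as in Lemma~\ref{cube}, is done in \cite{FS,RV2} for the frequency variable; we do it for the vector of coefficients. No result of these papers is used in the proofs.

\section{Notation and preliminaries}

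The conditions remain true if $r$ or $a_3$ is decreased or $a_1$ is increased. We therefore assume throughout that
$$
2<r\le3,\qquad a_1\ge1,\qquad a_3\le1/2 .
$$
The rows of $\Gamma$ are $X_1,\dots,X_N$, and $\sigma_{ji}^2=\EE\xi_{ji}^2$. We use $|\cdot|$ for both the Euclidean norm and cardinality, $B$ for the Euclidean unit ball, and $P_I$ for the coordinate projection onto $\R^I$, where $I\subset\{1,\dots,n\}$.

Let $\Omega_0=\{\|\Gamma\|\le a_1\sqrt N\}$. For a compact set $S\subset\R^n$ and $\tau>0$, define the event
$$
\Ev(S,\tau)=\Omega_0\cap\bigl\{|\Gamma z|\le a_1\tau\sqrt N\text{ for some }z\in S\bigr\}.
$$
We use the standard net argument in the following form.

\begin{lemma}\label{net}
With $B$ and volume taken in any nonzero subspace containing $S$,
$$
\PP\bigl(\Ev(S,\tau)\bigr)\le\frac{\vol(S+\tau B)}{\vol(\tau B)}\;e^{9a_1^2\tau^2N}\,\sup_{z\in S}\EE e^{-|\Gamma z|^2}.
$$
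\end{lemma}

\begin{proof}
Take a maximal subset of $S$ with mutual distances greater than $2\tau$. The balls of radius $\tau$ about its points are disjoint, so its cardinality is at most the ratio of volumes. Every point of $S$ is within $2\tau$ of this subset. Hence on $\Ev(S,\tau)$ one of its points $v$ satisfies $|\Gamma v|\le3a_1\tau\sqrt N$. Apply Markov's inequality to $e^{-|\Gamma v|^2}$ and sum over $v$.
\end{proof}

\section{Small ball estimates for one row}

Let $\eta_{ji}=\xi_{ji}-\xi_{ji}'$, where $\xi_{ji}'$ is an independent copy of $\xi_{ji}$. For $z\in\R^n$ put
$$
d_j(z)=\Bigl(\sum_{i=1}^n\EE\bigl(1-\cos(z_i\eta_{ji})\bigr)\Bigr)^{1/2}.
$$
Define $\kappa>0$ by $(2\mu)^r\kappa^{r-2}=a_3^2/2$. Then $\kappa\le\mu\kappa\le1/2$.

\begin{lemma}\label{metric}
Assume (i).
\begin{enumerate}
\item[(a)] For all $z,w$ we have $d_j(z\pm w)\le d_j(z)+d_j(w)$ and $d_j(z)\le\mu|z|$.
\item[(b)] If $|z_i|\le\kappa$ for all $i\in I$, then $d_j(z)^2\ge\sum_{i\in I}(\sigma_{ji}^2-a_3^2/2)z_i^2$. If moreover $I\subset I_j$, then $d_j(z)\ge|P_Iz|/2$.
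\end{enumerate}
\end{lemma}

\begin{proof}
We have $\EE\eta_{ji}^2=2\sigma_{ji}^2\le2\mu^2$ and $\EE|\eta_{ji}|^r\le(2\mu)^r$. For (a), write $1-\cos u=2\sin^2(u/2)$. The first claim follows from $|\sin(u\pm v)|\le|\sin u|+|\sin v|$ and Minkowski's inequality, and the second from $|\sin u|\le|u|$.

For (b), note that $1-\cos u\ge u^2/2-|u|^r$. This is Taylor's formula for $|u|\le1$, and otherwise the right side is negative. So for $i\in I$ the $i$-th term of $d_j(z)^2$ is at least $(\sigma_{ji}^2-(2\mu)^r\kappa^{r-2})z_i^2$. The other terms are nonnegative.
\end{proof}

The next inequality bounds a Laplace transform, so it can be multiplied over the rows.

\begin{lemma}\label{fourier}
For all $z\in\R^n$ and all $j$,
$$
\EE e^{-\ip{X_j}{z}^2}\le\int_0^13(1-s)^2e^{-d_j(sz)^2/2}\,ds .
$$
\end{lemma}

\begin{proof}
The probability density $3(1-s)^2$ on $[0,1]$ has second moment $1/10$. Let
$$
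h(y)=\int_0^13(1-s)^2\cos(sy)\,ds=\frac{6(y-\sin y)}{y^3}.
$$
The first expression gives $h(y)\ge1-y^2/20$, which we use for $|y|\le2$. The second gives $h(y)\ge3/y^2$ for $|y|\ge2$. In both cases $h(y)\ge1/(1+y^2)\ge e^{-y^2}$. Put $y=\ip{X_j}{z}$, take expectations, and use
\[
\bigl|\EE e^{\mathrm{i}s\ip{X_j}{z}}\bigr|^2=\prod_{i=1}^n\EE\cos(sz_i\eta_{ji})\le e^{-d_j(sz)^2},
\]
which holds because each factor $t$ satisfies $0\le t\le e^{-(1-t)}$.
\end{proof}

\section{``Tall'' matrices (proof of Theorem~\ref{tall})}

Put $b=a_3^2\kappa^2/240$ and $\rho=\sqrt b/(6a_1)<1/2$. Fix $\gamma\in(0,1/2)$ so small that
\begin{equation}\label{gamma}
\Bigl(\frac{e}{2\gamma\rho}\Bigr)^{2\gamma}\le e^{b}.
\end{equation}
These constants depend only on $r,\mu,a_1,a_3$, and this $\gamma$ is the one in Theorems~\ref{almost} and~\ref{square}. Call a unit vector $x$ \emph{incompressible} if $|P_Ix|>\rho$ whenever $|I^c|\le2\gamma N$. Let $\Omega_1$ be the event that $\Omega_0$ holds and every unit vector $x$ with $|\Gamma x|\le a_1\rho\sqrt N$ is incompressible.

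\begin{propo}\label{incomp}
For all $N\ge n$, conditions (i)--(iii) imply $\PP(\Omega_1^c)\le e^{-a_2N}+e^{-bN}$.
\end{propo}

\begin{proof}
Let $|z|=\kappa$ and $q_j=\sum_i(\sigma_{ji}^2-a_3^2/2)z_i^2$. By Lemma~\ref{metric}, $s^2q_j\le d_j(sz)^2\le1$ for $0\le s\le1$. Since $e^{-u/2}\le1-u/4$ on $[0,1]$, Lemma~\ref{fourier} gives
$$
\EE e^{-\ip{X_j}{z}^2}\le1-q_j/40\le e^{-q_j/40}.
$$
By (iii), $\sum_jq_j\ge a_3^2\kappa^2N/2=120\,bN$. Hence $\EE e^{-|\Gamma z|^2}\le e^{-3bN}$.

For a set $J$ with $1\le|J|\le2\gamma N$, let $S_J$ be the sphere of radius $\kappa$ in $\R^J$. Lemma~\ref{net}, applied in $\R^J$, yields
$$
\PP\bigl(\Ev(S_J,2\rho)\bigr)\le\Bigl(1+\frac{\kappa}{2\rho}\Bigr)^{|J|}e^{bN}e^{-3bN}\le\rho^{-2\gamma N}e^{-2bN}.
$$
There are at most $(e/(2\gamma))^{2\gamma N}$ such sets $J$. By \eqref{gamma}, the union of these events has probability at most $e^{-bN}$.

This union contains $\Omega_0\setminus\Omega_1$. Indeed, on the latter event there are a unit vector $x$ and a set $J$ with $|J|\le2\gamma N$, $|P_{J^c}x|\le\rho$ and $|\Gamma x|\le a_1\rho\sqrt N$. Then $y=P_Jx$ satisfies $|y|\ge1/2\ge\kappa$ and $|\Gamma y|\le2a_1\rho\sqrt N$. The point $\kappa y/|y|$ shows that $\Ev(S_J,2\rho)$ occurs. Condition (ii) finishes the proof.
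\end{proof}

\begin{proof}[Proof of Theorem~\ref{tall}]
Take $c_1=a_1\rho$, $c_2=\frac12\min\{a_2,b\}$ and $\delta_0=\max\{1/(2\gamma),(\ln3)/c_2\}$, so that
\begin{equation}\label{merge}
e^{-a_2N}+e^{-bN}+e^{-N}\le e^{-c_2N}\qquad\text{for }N\ge\delta_0 .
\end{equation}
If $\delta\ge\delta_0$, then $N\ge\delta_0$ and $n\le2\gamma N$. The choice $I=\emptyset$ shows that no vector is incompressible. Thus $s_n(\Gamma)>c_1\sqrt N$ on $\Omega_1$, and Proposition~\ref{incomp} applies.
\end{proof}

\section{``Almost square'' matrices (proof of Theorem~\ref{almost})}

From now on (i)--(iv) hold with $a_4>1-\gamma$. Put
$$
L=10/\rho,\qquad M=Le^{9a_1^2},\qquad R_0=\kappa\sqrt{\gamma n}.
$$
Call $z\in\R^n$ \emph{regular} if $|z|\,\EE e^{-\ip{X_j}{z}^2}\le L$ for all $j$. The regular vectors form a closed, nonrandom set. If $S$ is a compact set of regular vectors of norm at least $R>0$, then Lemma~\ref{net} and the independence of the rows give
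\begin{equation}\label{main}
\PP\bigl(\Ev(S,1)\bigr)\le\frac{\vol(S+B)}{\vol(B)}\Bigl(\frac MR\Bigr)^N .
\end{equation}

\begin{lemma}\label{regular}
Let $x$ be incompressible and $R>0$. Suppose that $e^{-d_j(sx)^2/2}\le1/R$ for all $j$ and all $s$ with $R_0<s<R$. Then $Rx$ is regular. In particular, $Rx$ is regular whenever $R\le R_0$.
\end{lemma}

\begin{proof}
Fix $j$ and let $I=\{i\in I_j:|x_i|\le(\gamma n)^{-1/2}\}$. By (iv) and $|x|=1$ we have $|I^c|\le2\gamma n$, so $|P_Ix|>\rho$. Lemma~\ref{metric}(b) gives $d_j(sx)\ge\rho s/2$ for $0\le s\le R_0$. By Lemma~\ref{fourier},
\[
R\,\EE e^{-\ip{X_j}{Rx}^2}\le3\int_0^Re^{-d_j(sx)^2/2}\,ds\le3\int_0^\infty e^{-\rho^2s^2/8}\,ds+3\le L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{almost}]
Let $C=2eM$ and $R=C^{1+1/\delta}$, so that $R^{N-n}=C^N$. Since $1/R\le a_1\rho=c_1$, the case $\delta\ge\delta_0$ follows from Theorem~\ref{tall}. If $\delta<\delta_0$, the hypothesis on $\delta$ gives
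$$
\ln(2+n)\ge\frac{\tilde c_1}{\delta_0}\qquad\text{and}\qquad\ln R\le\frac{(1+\delta_0)\ln C}{\tilde c_1}\,\ln(2+n).
$$
For $\tilde c_1$ large enough it follows that $N\ge\delta_0$ and $R\le(2+n)^{1/4}\le R_0$.

Let $S$ be the set of regular vectors of norm $R$. On $\Omega_1$, a unit vector $x$ with $|\Gamma x|\le\sqrt N/R$ is incompressible. Then $Rx\in S$ by Lemma~\ref{regular}, and $\Ev(S,1)$ occurs. By \eqref{main},
$$
\PP\bigl(\Ev(S,1)\bigr)\le(2R)^n(M/R)^N\le(2M)^NR^{n-N}=e^{-N}.
$$
Add $\PP(\Omega_1^c)$ and use \eqref{merge}.
\end{proof}

\section{Square matrices (proof of Theorem~\ref{square})}\label{s:square}

Now let $N=n$. We use the following proposition, which is proved in the next section.

\begin{propo}\label{far}
There are $\alpha>0$ and $n_0$, depending only on $r,\mu,a_1,a_3$, such that the following holds for $n\ge n_0$ and $T=e^{\alpha^2n/2}$. Outside an event of probability at most $\PP(\Omega_1^c)+e^{-n}$, every $z$ with $1\le|z|\le T$ and $|\Gamma z|\le1$ is regular.
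\end{propo}

\noindent{\bf Remark.} With $T=R_0$, the conclusion already holds on $\Omega_1$ for $n\ge\rho^{-2}$, by Lemma~\ref{regular}. The argument below then gives the bound $C(\varepsilon+n^{-1/2})$, which implies \cite[Theorem 1.3]{LR} for $2<r\le3$.

\begin{proof}[Proof of Theorem~\ref{square}]
By enlarging $C$, and by monotonicity in $\varepsilon$, we may assume that $n\ge n_0$ and $\rho/T\le\varepsilon\le\rho$. Put $R=\rho/\varepsilon\in[1,T]$.

For each $k$ choose a vector $v_k$ of norm $R$ orthogonal to the rows $X_j$, $j\ne k$, as a measurable function of those rows. Let $F_k$ be the event that $v_k$ is regular and $|\ip{X_k}{v_k}|\le1$. Since $X_k$ is independent of $v_k$, Markov's inequality applied conditionally on $v_k$ gives $\PP(F_k)\le eL/R$.

The transpose $\Gamma^t$ satisfies (i) and (ii). It also satisfies (iii), because of (iv) and $a_4>1/2>a_3^2$. Suppose that the event $\Omega_1$ holds for $\Gamma^t$, that the conclusion of Proposition~\ref{far} holds for $\Gamma$, and that $s_n(\Gamma)\le\varepsilon/\sqrt n$. Take a unit vector $y$ with $|\Gamma^ty|\le\varepsilon/\sqrt n$; it is incompressible. The set $I=\{k:|y_k|\le\rho/\sqrt n\}$ has $|P_Iy|\le\rho$, so $|I^c|>2\gamma n$.

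Only the $k$-th coordinate of $\Gamma v_k$ can be nonzero, and therefore
$$
|y_k|\,|\ip{X_k}{v_k}|=|\ip{y}{\Gamma v_k}|\le R\,|\Gamma^ty|\le\rho/\sqrt n .
$$
For $k\notin I$ this gives $|\Gamma v_k|=|\ip{X_k}{v_k}|\le1$, so $v_k$ is regular and $F_k$ occurs. Thus more than $2\gamma n$ of the events $F_k$ occur, while their expected number is at most $neL/R$. By Markov's inequality and Propositions~\ref{incomp} and~\ref{far},
\[
\PP\bigl(s_n(\Gamma)\le\varepsilon n^{-1/2}\bigr)\le\frac{eL}{2\gamma\rho}\,\varepsilon+2e^{-a_2n}+2e^{-bn}+e^{-n}.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{far}}\label{s:last}

When $N=n$, the powers of $R$ in \eqref{main} cancel, and the gain must come from the volume of $S+B$. It is supplied by the following lemma.

\begin{lemma}\label{cube}
Let $0<\beta\le1$, $\alpha=\kappa\beta^2/50$ and $Z_j=\{z:d_j(z)\le2\alpha\sqrt n\}$. Then $\vol(Z_j\cap Q)\le\beta^n\vol(Q)$ for every translate $Q$ of $[0,\kappa]^n$.
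\end{lemma}

\begin{proof}
If $z,w\in Z_j\cap Q$, then all coordinates of $z-w$ are at most $\kappa$ in absolute value. By Lemma~\ref{metric},
$$
|P_{I_j}(z-w)|\le2d_j(z-w)\le2d_j(z)+2d_j(w)\le8\alpha\sqrt n .
$$
So $P_{I_j}(Z_j\cap Q)$ lies in a ball of radius $8\alpha\sqrt n$ and dimension $m=|I_j|\ge n/2$. This ball has volume at most $(8\alpha\sqrt{2\pi en/m})^m\le(50\alpha)^m$. Hence
\[
\vol(Z_j\cap Q)\le(50\alpha)^m\kappa^{n-m}=\beta^{2m}\kappa^n\le\beta^n\vol(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{far}]
Take $\beta=\sqrt\gamma/(4e^2M)$ and $\alpha$ as in Lemma~\ref{cube}. Let $n$ be so large that $R_0\ge1$, $\rho\sqrt n\ge1$ and $\alpha\sqrt n\ge\mu$. Call $z$ \emph{structured} if $\min_jd_j(z)\le\alpha\sqrt n$. For $R\ge R_0$, let $S_R$ be the compact set of vectors $z$ with $R\le|z|\le2R$ that are both regular and structured.

By Lemma~\ref{metric}(a), $S_R+B\subset\bigcup_jZ_j$. Tile $\R^n$ by translates of $[0,\kappa]^n$. The tiles meeting $S_R+B$ lie in the ball about the origin of radius $2R+1+\kappa\sqrt n\le4R/\sqrt\gamma$. By Lemma~\ref{cube}, $S_R+B$ fills at most a fraction $n\beta^n$ of each tile. So \eqref{main} gives
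$$
\PP\bigl(\Ev(S_R,1)\bigr)\le n\beta^n\Bigl(\frac{4R}{\sqrt\gamma}\Bigr)^n\Bigl(\frac MR\Bigr)^n=ne^{-2n}.
$$
Discard $\Omega_1^c$ and the events $\Ev(S_R,1)$ for $R=2^lR_0$, $0\le l<n$. The latter have total probability at most $n^2e^{-2n}\le e^{-n}$. Since $T\le2^nR_0$, on the remaining event no vector $w$ with $R_0\le|w|\le T$ and $|\Gamma w|\le1$ is both regular and structured.

On this event, let $1\le|z|\le T$ and $|\Gamma z|\le1$. The vector $x=z/|z|$ is incompressible, because $|\Gamma x|\le1\le a_1\rho\sqrt n$. Let $t$ be the least number in $[R_0,|z|]$ for which $tx$ is structured, and let $t=|z|$ if there is none. For $R_0<s<t$ and all $j$,
$$
e^{-d_j(sx)^2/2}\le e^{-\alpha^2n/2}=1/T\le1/t,
$$
so $tx$ is regular by Lemma~\ref{regular}. As $|\Gamma(tx)|\le1$, the previous paragraph rules out the first case in the definition of $t$. Thus $t=|z|$, and $z$ is regular.
\end{proof}

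\end{document}
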